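\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{J^\gamma_\lambda}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Discrete fractional integrals over function fields]{The Stein--Wainger conjecture on discrete fractional integrals over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue over $\F[t]$ of the Stein--Wainger conjecture on discrete fractional integrals, in every degree $k\geq 3$ and in the full range of exponents, when the finite field $\F$ has large characteristic. The result covers $k$-th powers, moment curves, and every other polynomial curve whose components have distinct degrees. We also determine all the $l^p\to l^q$ norms of the corresponding averages up to constants. The range obtained is larger than the one given by optimal mean value estimates for Weyl sums. The conjecture over $\Z$ is not settled here.
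\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\gamma=(\gamma_1,\dots,\gamma_d)$ be a polynomial curve whose components have degrees $1\leq a_1<\dots<a_d=k$, and put $D=a_1+\dots+a_d$. When $\gamma$ has integer coefficients, the discrete fractional integral along $\gamma$ is the operator $f\mapsto\sum_{m\geq1}m^{-\lambda}f(\cdot-\gamma(m))$, where $0<\lambda<1$. It is expected to be bounded from $l^p(\Z^d)$ to $l^q(\Z^d)$ exactly when
\begin{itemize}
\item[(i)] $\frac1q\leq\frac1p-\frac{1-\lambda}{D}$ and
\item[(ii)] $\frac1p>1-\lambda$, $\frac1q<\lambda$.
\end{itemize}
The problem goes back to Stein and Wainger \cite{SW}, whose examples were $\gamma(m)=m^k$ and $\gamma(m)=(m,m^2,\dots,m^k)$. The conjecture is stated for $k$-th powers by Pierce \cite{P}, for monomial curves by Kim \cite[Conjecture 1]{K}, and for a single polynomial in \cite{HKLMY}.

The quadratic case was settled in \cite{SW,O,SW2,IW}. In higher degree, Pierce \cite{P} and Kim \cite{K} derived partial results from bounds for Diophantine systems. Han, Kova\v{c}, Lacey, Madrid and Yang \cite{HKLMY} extended them using Vinogradov's mean value theorem \cite{BDG,W}. For $k$-th powers, their sharp bounds for averages on the line $q=p'$ require $\frac1p-\frac1q<\frac{1}{k^2+k}$, whereas the expected threshold is $\frac1{2k-1}$. When $k$ is large, the conjecture for $k$-th powers is not known for any value of $\lambda$.

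Kim's paper identifies two obstacles. The first is the lack of a sharp bound for the number of solutions of
\[
\gamma(m_1)+\dots+\gamma(m_D)=\gamma(m_{D+1})+\dots+\gamma(m_{2D}),\qquad 1\leq m_i\leq P.
\]
For $k$-th powers the expected bound is Hypothesis $K^*$. The second is that even this bound reaches only $\lambda>\frac12$. For the remaining range, the method of \cite{O,K} asks for
\begin{equation}\label{eqn:odd}
\#\Big\{1\leq m_1,\dots,m_{2D-1}\leq P:\ \sum_i(-1)^{i+1}\gamma(m_i)=z\Big\}\ll P^{D-1+\epsilon}
\end{equation}
uniformly in $z$. This is stronger by a factor $P^{1/2}$ than what square-root cancellation in Weyl sums gives.

We prove the full conjecture when $\Z$ is replaced by a polynomial ring over a finite field of large characteristic. Let $\F$ be a field with $Q$ elements and characteristic $\kappa$. Put $R=\F[t]$ and $|m|=Q^{\deg m}$. Let $R_n$ be the space of polynomials of degree less than $n$; it has $P=Q^n$ elements. From now on $\gamma_j\in R[X]$, with degrees $a_j$ as above. For finitely supported $f:R^d\to\mathbb C$, define
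\[
\J f(z)=\sum_{0\neq m\in R}\frac{f(z-\gamma(m))}{|m|^\lambda},\qquad
T_nf(z)=\sum_{m\in R_n}f(z-\gamma(m)).
\]
Exponents satisfy $1\leq p,q\leq\infty$. Implied constants may depend on $\F$, $\gamma$ and the exponents, but not on $n$.

\begin{thm}\label{thm:frac}
For every $k\geq3$ there is $\kappa_0(k)$ with the following property. Suppose that $\kappa\geq\kappa_0(k)$ and $0<\lambda<1$. Then $\J$ is bounded from $l^p(R^d)$ to $l^q(R^d)$ if and only if \textup{(i)} and \textup{(ii)} hold.
\end{thm}

\begin{thm}\label{thm:avg}
Let $k\geq3$ and $\kappa\geq\kappa_0(k)$. For all $p\leq q$,
\[
\|T_n\|_{l^p\to l^q}\asymp P^{1-D(\frac1p-\frac1q)}+P^{\frac1q}+P^{1-\frac1p}.
\]
\end{thm}

Both follow from an incidence bound. For finite sets $E,F\subset R^d$, let
\[
I(E,F)=\langle T_n1_E,1_F\rangle=\#\{(z,m)\in E\times R_n:z+\gamma(m)\in F\}.
\]

\begin{thm}\label{thm:inc}
Let $k\geq3$ and $\kappa\geq\kappa_0(k)$. There is $s\in(1,2D-1)$ such that
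\[
I(E,F)\ll|E|+|F|+P^{1-\frac Ds}\big(|E||F|\big)^{\frac{s+1}{2s}}
\]
for all $n\geq1$ and all finite $E,F\subset R^d$.
\end{thm}

We comment on the scope of these results.
\begin{enumerate}
\item Theorem \ref{thm:avg} is the analogue of the conjecture of Dendrinos, Hughes and Vitturi \cite{DHV}. The factor $P^\epsilon$ allowed there is not needed, even at the critical exponent $p=q'=2-\frac1D$.
\item Some condition on the characteristic is necessary. If $\gamma(m)=m^\kappa$, then $\gamma(R_n)$ is a group of order $P$, and its indicator function violates Theorem \ref{thm:avg}. We have not tried to find the least $\kappa_0(k)$.
\item We prove nothing new over $\Z$. The proof differentiates with respect to the coefficients of $m$, and we know no substitute for this in the integers.
\end{enumerate}

Like Oberlin \cite{O} and Kim \cite{K}, we use Christ's method of refinements \cite{C}, which bounds $|F|$ from below by counting the endpoints of walks between $E$ and $F$. The difference is that we never count all the walks with a given endpoint, and so we avoid \eqref{eqn:odd}. We keep only those walks along which the tangent spaces $\gamma'(m_i)R_n$ are nearly independent. As in Christ's work over the reals, B\'ezout's theorem bounds their multiplicity. The main new ingredient is Proposition \ref{prop:trans}, which finds such tangent spaces when $m$ is confined to an arbitrary set of given size. The spaces $m^{k-1}R_n$, and the idea of studying them through the moving roots of $m$, occur in the work of Sawin \cite{S} and Hase-Liu \cite{HL} on Waring's problem.

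Section \ref{sec:op} deduces Theorems \ref{thm:frac} and \ref{thm:avg} from Theorem \ref{thm:inc}. Section \ref{sec:tan} treats the tangent spaces, and Section \ref{sec:pf} proves Theorem \ref{thm:inc}. The Appendix contains the lower bounds and a major arc estimate.

\section{The operators $T_n$ and $\J$}\label{sec:op}

In this section we assume Theorem \ref{thm:inc}. The lower bounds in Theorem \ref{thm:avg} and the necessity of (i) and (ii) are in Appendix \ref{sec:nec}. Write $(u,v)=(\frac1p,\frac1q)$ and
\[
\nu(u,v)=\max\{1-D(u-v),\ v,\ 1-u\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Put $u_0=\frac D{2D-1}$ and $u_1=\frac{s+1}{2s}$, so that $\frac12<u_0<u_1$. Since $I(E,F)\leq P\min\{|E|,|F|\}$, Theorem \ref{thm:inc} gives
\begin{equation}\label{eqn:three}
\begin{split}
I(E,F)\ll{}&\min\{|F|,P|E|\}+\min\{|E|,P|F|\}\\
&+P^{1+D}\min\{A,B,(AB)^{u_1}\},
\end{split}
\end{equation}
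where $A=|E|/P^D$ and $B=|F|/P^D$.

Let $f,g\geq0$ have norm one in $l^{1/u_0}$. Arranging their values in decreasing order, we get $f\leq\sum_{i\geq0}2^{-iu_0}1_{E_i}$ and $g\leq\sum_{j\geq0}2^{-ju_0}1_{F_j}$ with $|E_i|=2^i$ and $|F_j|=2^j$. Thus
\[
\langle T_nf,g\rangle\leq\sum_{i,j\geq0}2^{-(i+j)u_0}I(E_i,F_j).
\]
The first term of \eqref{eqn:three} contributes $\ll\sum_i2^{-iu_0}(P2^i)^{1-u_0}\ll P^{1-u_0}$, and so does the second. The third contributes
\[
P^{1-u_0}\sum_{i,j}(AB)^{-u_0}\min\{A,B,(AB)^{u_1}\}.
\]
The point $(u_0,u_0)$ is interior to the triangle with vertices $(1,0)$, $(0,1)$, $(u_1,u_1)$. Hence the summand decays exponentially in $|\log A|+|\log B|$, and the sum is $O(1)$.

This proves $\|T_n\|_{l^p\to l^q}\ll P^{\nu(u,v)}$ at $(u,v)=(u_0,1-u_0)$. The same bound is trivial at $(0,0)$, $(1,1)$ and $(1,0)$, since $\gamma$ is at most $k$-to-one. Joining $(u_0,1-u_0)$ to these three points divides the region $0\leq v\leq u\leq1$ into three triangles, on each of which $\nu$ is affine. The Riesz--Thorin theorem completes the proof.
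\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
Assume (i) and (ii). The kernel of $\J$ belongs to $l^r$ for every $r>1/\lambda$, which settles the cases $u=1$ and $v=0$. So let $0<v<u<1$. For small $\epsilon>0$ we have $\nu(u\pm\epsilon,v)\leq\lambda\mp D\epsilon$. Following Bourgain \cite{B}, we use the better of these two bounds at each scale:
\begin{align*}
\langle\J1_E,1_F\rangle&\ll\sum_{n\geq1}Q^{-n\lambda}\langle T_n1_E,1_F\rangle\\
&\ll|E|^u|F|^{1-v}\sum_{n\geq1}\min\Big\{\frac{|E|}{Q^{nD}},\frac{Q^{nD}}{|E|}\Big\}^{\epsilon}\ll|E|^u|F|^{1-v}.
\end{align*}
Thus $\J$ is of restricted weak type at $(u,v)$. The points $(u+\epsilon,v+\epsilon)$ and $(u-\epsilon,v-\epsilon)$ also satisfy (i) and (ii) for small $\epsilon$. Since $p<q$, the Marcinkiewicz theorem \cite[Chapter V]{SWe} gives strong type at $(u,v)$.
\end{proof}

\subsection{Relation to Waring's problem}
Over $\F[t]$, Sawin \cite{S} proved the asymptotic formula in Waring's problem with a number of variables linear in $k$. Hase-Liu \cite{HL} reached $2k+1$ variables, for large fields of characteristic greater than $(k-1)^2$. Over $\Z$, Chow and Dietmann \cite{CD} proved that $O(k)$ summands suffice to represent every large integer. Their mean value estimate concerns integers with a prescribed factorization, so it does not cover the sum over all $m$.

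These results address the first obstacle described in the Introduction. To see the second, let $S$ be the Fourier multiplier of $P^{-1}T_n$. The multiplier method of \cite{SW,P,K,HKLMY} bounds the norm of $P^{-1}T_n$ by $\|S\|_{L^s}$, where $\frac1s=\frac1p-\frac1q$. For $s\geq2$ this is at least $\|S\|_{L^2}\geq P^{-1/2}$, so it can be $O(P^{-D/s})$ only if $s\geq2D$. On the line of equality in (i), this means $\lambda\geq\frac12$. Theorem \ref{thm:inc} has $s<2D-1$.

\section{Tangent spaces}\label{sec:tan}

We identify $R_n$ with $\F^n$ and write $\Fb$ for an algebraic closure of $\F$. Then $\gamma$ is a polynomial map of degree $k$ on $\Fb^{\,n}$, and its differential at $m$ is $h\mapsto h\gamma'(m)$. We always assume $\kappa>k$, so that $\gamma_j'$ has degree $a_j-1$. Write $x_+=\max\{x,0\}$.

We begin with a standard consequence of B\'ezout's theorem.

\begin{lemma}\label{lem:bez}
Let $Z\subset\Fb^{\,M}$ be the common zero set of polynomials of degree at most $k$. The number of points of $Z\cap\F^M$ at which $Z$ has local dimension at most $r$ is at most $k^MQ^r$.
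\end{lemma}

\begin{proof}
Impose the equations one at a time. By B\'ezout's theorem, the sum of $k^{\dim Y}\deg Y$ over the irreducible components $Y$ never increases. Hence the degrees of the components of $Z$ sum to at most $k^M$. An irreducible $Y$ has at most $Q^{\dim Y}\deg Y$ points in $\F^M$. This follows by induction on $\dim Y$, on fixing a coordinate that is not constant on $Y$.
\end{proof}

The local dimension is at most the dimension of the kernel of the Jacobian matrix of the equations. We will have $M=O_k(n)$, so that $k^M\leq P^\epsilon$ when $Q$ is large.

The next lemma rests on a classical Wronskian argument; compare \cite{SV}.

\begin{lemma}\label{lem:roots}
Let $L\subset\Fb[t]$ be a finite-dimensional subspace, let $\Omega\supset\Fb$ be an algebraically closed field, and let $b\geq1$. Let $m\in\Omega[t]$ be nonzero of degree less than $n$, with coefficients generating a field of transcendence degree $\rho$ over $\Fb$. Suppose that
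\[
H=\{h\in\Omega[t]:\deg h<n,\ m^bh\in L\otimes\Omega\}
\]
is nonzero. Then
\[
\dim L\geq\dim H+b\Big(\rho-1-\frac{(b+1)n}{\kappa}\Big).
\]
\end{lemma}

\begin{proof}
Fix a nonzero $h\in H$ and put $g=m^bh$. A polynomial is determined by its roots and its leading coefficient, so at least $\rho-1$ roots of $m$ are algebraically independent over $\Fb$. Fewer than $(b+1)n/\kappa$ roots of $g$ have multiplicity $\kappa$ or more. We can therefore choose algebraically independent roots $\xi_1,\dots,\xi_l$ of $m$, with $l\geq\rho-1-(b+1)n/\kappa$, whose multiplicities $\mu_i$ in $g$ satisfy $b\leq\mu_i<\kappa$.

Let $K_i=\Fb(\xi_1,\dots,\xi_i)$. Let $L_i\subset L\otimes K_i$ consist of the polynomials vanishing to order at least $b$ at $\xi_1,\dots,\xi_i$. Since $m^bH\subset L_l\otimes\Omega$, it suffices to show that $\dim L_i=\dim L_{i-1}-b$ for each $i$.

Let $\mathbf f$ be a vector whose entries form a basis of $L_{i-1}$. We must show that $\mathbf f(\xi_i),\mathbf f'(\xi_i),\dots,\mathbf f^{(b-1)}(\xi_i)$ are linearly independent. Suppose they are not. As $\xi_i$ is transcendental over $K_{i-1}$, there is $j<b$ such that $\mathbf f^{(j)}$ lies in the $K_{i-1}(t)$-span of $\mathbf f,\dots,\mathbf f^{(j-1)}$. This span is then closed under differentiation, so it contains $\mathbf f^{(\mu_i)}$.

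Now $g$ is an $\Omega$-linear combination of the entries of $\mathbf f$, and no element of $K_{i-1}(t)$ has a pole at $\xi_i$. Thus $g^{(\mu_i)}(\xi_i)$ is a linear combination of $g(\xi_i),\dots,g^{(j-1)}(\xi_i)$, all of which vanish. This is impossible, because $g$ has a zero of exact order $\mu_i<\kappa$ at $\xi_i$.
\end{proof}

\begin{prop}\label{prop:trans}
Let $\epsilon>0$, and let $\kappa$ and $n$ be large in terms of $k$ and $\epsilon$. Fix $j$ with $b=a_j-1\geq1$ and put $\Gamma=(\gamma_1',\dots,\gamma_j')$. Let $W\subset R^j$ be a finite-dimensional $\F$-subspace, and define
\[
w=\dim\{z\in R:(0,\dots,0,z)\in W\},\qquad
\eta(m)=\dim\{h\in R_n:h\Gamma(m)\in W\}.
\]
If $0\leq\delta\leq1-\epsilon$, then all but at most $P^{1-\delta}/8$ elements $m\in R_n$ satisfy
\begin{equation}\label{eqn:trans}
\eta(m)\leq\big(w-b(1-\delta-\epsilon)n\big)_+.
\end{equation}
\end{prop}

\begin{proof}
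Extend scalars to $\Fb$, so that $\eta(m)$ is defined for all $m\in\Fb^{\,n}$. For an integer $r\geq1$, let $Z_r$ be the closed set on which $\eta(m)\geq r$. We claim that
\begin{equation}\label{eqn:dim}
\dim Z_r\leq\phi(r):=\frac{(w-r)_+}{b}+1+\frac{kn}{\kappa}.
\end{equation}
We may assume $\dim Z_r\geq1$. Introduce a scalar variable $c$ and homogenize $\Gamma$ as $\widetilde\Gamma(m,c)=c^b\,\Gamma(m/c)$. Replacing $\Gamma$ by $\widetilde\Gamma$ in the definition of $Z_r$ gives a closed cone in $\Fb^{\,n+1}$ of dimension at least $\dim Z_r+1$. Its intersection with the hyperplane $c=0$ has a component of dimension $\rho\geq\dim Z_r$.

On this hyperplane $\widetilde\Gamma=(0,\dots,0,c_0m^b)$, where $c_0\in R$ is the leading coefficient of $\gamma_j'$. The space $L=\{z\in\Fb[t]:(0,\dots,0,c_0z)\in W\otimes\Fb\}$ has dimension at most $w$. Apply Lemma \ref{lem:roots} to $L$ and the generic point $m$ of the component. Here $\dim H\geq r$, so $w\geq r+b(\rho-1-kn/\kappa)$. This proves \eqref{eqn:dim}.

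The equations of $Z_r$ have degrees that grow with $n$. We therefore count points on
\[
Y=\{(m,h)\in\Fb^{\,2n}:h\Gamma(m)\in W\otimes\Fb\},
\]
which is defined by equations of degree at most $k$. The subset of $Y$ where $h\neq0$ and $\eta(m)\leq r$ is open. By \eqref{eqn:dim} its dimension is at most
\[
\max_{1\leq r'\leq r}\big(\phi(r')+r'\big)=\phi(r)+r,
\]
where we used $b\geq1$. Each $m\in R_n$ with $\eta(m)=r$ gives $Q^r-1$ points of this subset. By Lemma \ref{lem:bez} there are at most $2k^{2n}Q^{\phi(r)}$ such $m$.

If \eqref{eqn:trans} fails, then $r=\eta(m)$ satisfies $1\leq r\leq n$ and $(w-r)_+\leq b(1-\delta-\epsilon)n$. The number of exceptions is thus at most
\[
2nk^{2n}Q^{1+kn/\kappa}P^{1-\delta-\epsilon}.
\]
Since $Q\geq\kappa$, this is at most $P^{1-\delta}/8$ when $\kappa$ and $n$ are large.
\end{proof}

\section{Proof of Theorem \ref{thm:inc}}\label{sec:pf}

The theorem is trivial for bounded $n$, so we take $n$ large in terms of $\F$ and $\gamma$. Assume $I=I(E,F)>0$. Interchanging $E$ and $F$ and replacing $\gamma$ by $-\gamma$ if necessary, we may suppose that $|E|\leq|F|$. Put
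\[
\alpha=\frac I{|F|}=P^{1-x},\qquad\beta=\frac I{|E|}=P^{1-y},\qquad\tau=1-x-y.
\]
Then $0\leq y\leq x$ and $\alpha\beta=P^{1+\tau}$. If $\alpha\leq4k$, then $I\ll|F|$. So assume $\alpha>4k$. We will show that
\begin{equation}\label{eqn:goal}
I\gg P^{1+D\tau+c(1-\tau)}=P^{D+1}\Big(\frac{\alpha\beta}{P^2}\Big)^{D-c}
\end{equation}
for some $c=c(k)\in(0,\frac14]$. Since $\alpha\beta=I^2/(|E||F|)$, this rearranges to the theorem with $s=2D-1-2c$. Decreasing $c$ weakens \eqref{eqn:goal}, so we may treat different ranges of $\tau$ separately.

Regard the pairs counted by $I$ as the edges of a bipartite graph between $E$ and $F$, each labelled by its value of $m$. Repeatedly delete vertices of $E$ of degree less than $\beta/2$ and vertices of $F$ of degree less than $\alpha/2$. Fewer than $I$ edges are lost, so a nonempty graph remains. All walks below are taken in this graph.

A step from $E$ to $F$ adds $\gamma(m)$, and there are at least $P^{1-y}/2$ choices for $m$. We call it a $y$-step. A step from $F$ to $E$ subtracts $\gamma(m)$, and there are at least $P^{1-x}/2$ choices. We call it an $x$-step.

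\subsection{The two extreme ranges}
Suppose first that $\tau\leq\frac1{8D}$. From a vertex of $E$ there are at least $\frac\beta2(\frac\alpha2-k)\geq\alpha\beta/8$ walks $(m_1,m_2)$ with $z=\gamma_d(m_1)-\gamma_d(m_2)\neq0$. Given $z$, its divisor $m_1-m_2$ has $O(2^{kn})$ possible values, and each leaves at most $k-1$ values of $m_2$. Hence $|E|\gg2^{-kn}\alpha\beta$. If $Q\geq2^{4k}$, then
\[
I=\beta|E|\gg P^{-1/4}(\alpha\beta)^{3/2}=P^{\frac54+\frac32\tau}.
\]
As $-1\leq\tau\leq\frac1{8D}$, this gives \eqref{eqn:goal} with $c=\frac1{16}$.

For $\tau$ near $1$ we use the Fourier transform. Let $\T^d$ be the dual group of $R^d$, with Haar probability measure, and let $S$ be the multiplier of $P^{-1}T_n$. The following is proved in Appendix \ref{sec:mult}.

\begin{prop}\label{prop:mult}
Let $s_0=2D-\frac32$. There is $\sigma=\sigma(k)\in(0,\frac12)$ such that, if $\kappa$ is large in terms of $k$, the set $\mathfrak M=\{|S|\geq P^{-\sigma}\}$ satisfies $\int_{\mathfrak M}|S|^{s_0}\ll P^{-D}$.
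\end{prop}

Suppose that $\tau\geq1-\sigma$. Then $I\geq P^{1-\sigma/2}(|E||F|)^{1/2}$. In the identity $I=P\int S\,\widehat{1_E}\,\overline{\widehat{1_F}}$, the complement of $\mathfrak M$ contributes at most $P^{1-\sigma}(|E||F|)^{1/2}\leq I/2$. The H\"older and Hausdorff--Young inequalities now give
\[
I\leq2P\|S\|_{L^{s_0}(\mathfrak M)}\big(|E||F|\big)^{\frac{s_0+1}{2s_0}}\ll P^{1-\frac D{s_0}}\big(|E||F|\big)^{\frac{s_0+1}{2s_0}}.
\]
This is \eqref{eqn:goal} with $c=\frac14$.

It remains to treat the compact region
\begin{equation}\label{eqn:region}
0\leq y\leq x,\qquad\frac1{8D}\leq\tau\leq1-\sigma.
\end{equation}
In the next two subsections $0<\epsilon\leq\frac1{16D}$, so that $x\leq1-2\epsilon$, and $\kappa$ is large in terms of $k$ and $\epsilon$.

\subsection{Counting walks}
For an integer $a\geq1$ and a sequence $(\delta_1,\dots,\delta_r)$ in $[0,1]$, define $w_0=0$ and
\begin{equation}\label{eqn:rec}
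w_i=\max\Big\{w_{i-1},\ \min\{w_{i-1}+1,\ a-(a-1)\delta_i\}\Big\}.
\end{equation}
Call $w_r-\sum_i\delta_i$ the \emph{$a$-gain} of the sequence. In the proof below, $w_r$ measures the rank supplied by $r$ steps, and $\sum\delta_i$ measures the cost of staying in the graph.

A \emph{plan} is a word of length at most $2D$ in the letters $x$ and $y$, alternating and ending in $y$, cut into $d$ nonempty consecutive blocks. Its \emph{gain} is the sum over $j$ of the $a_j$-gain of the $j$-th block. This is a continuous function of $(x,y)$.

\begin{prop}\label{prop:walk}
If a plan has gain $G$, then $|F|\geq P^{G-D\epsilon}$.
\end{prop}

\begin{proof}
Let the plan have length $r$. Fix a vertex on the side where its first step starts. We build walks $(m_1,\dots,m_r)$ from this vertex, following the plan. They end in $F$. At each moment let $W\subset R^d$ be the sum of the spaces $\gamma'(m_i)R_n$ over the steps already taken. Let $\pi_j$ be the projection to the first $j$ coordinates, let $n_j$ be the dimension of $\pi_jW$ at the end of block $j$, and put $n_0=0$.

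During block $j$, put $b=a_j-1$ and $\omega=(\dim\pi_jW-n_{j-1})/n\geq0$. Suppose $b\geq1$, and let the next letter be $\delta$. Apply Proposition \ref{prop:trans} to $\pi_jW$, for which
\[
w=\dim\pi_jW-\dim\pi_{j-1}W\leq\omega n.
\]
We allow only those $m$ that satisfy \eqref{eqn:trans}. At least $P^{1-\delta}/4$ choices remain. Such a step increases $\dim\pi_jW$ by $n-\eta(m)\geq0$, so the new value of $\omega$ is at least
\[
\max\Big\{\omega,\ \min\{\omega+1,\ a_j-b\delta-b\epsilon\}\Big\}.
\]
By induction, $\omega\geq w_i-b\epsilon$ after $i$ steps of the block, with $w_i$ as in \eqref{eqn:rec}. This also holds when $b=0$. In that case $j=1$, and every choice of $m$ gives $\omega=1=w_i$.

Let $\Delta$ be the sum of all the letters. We have built at least $4^{-r}P^{r-\Delta}$ walks, and at the end of each
\[
\dim W=n_d\geq\big(G+\Delta-(D-d)\epsilon\big)n.
\]
The endpoint is a polynomial function of degree at most $k$ of $(m_1,\dots,m_r)\in\F^{rn}$, and its differential has image $W$. By Lemma \ref{lem:bez}, at most $k^{rn}P^{r-G-\Delta+(D-d)\epsilon}$ of our walks share an endpoint. Since $4^rk^{rn}\leq P^\epsilon$, the proposition follows.
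\end{proof}

\subsection{A single polynomial}
When $d=1$ and $x=y$, a plan of length $k$ has gain exactly $D\tau+x$. This leaves no room for the loss $P^{D\epsilon}$. We recover room by taking account of the common factor of the $\gamma'(m_i)$.

\begin{prop}\label{prop:one}
If $d=1$, then $|F|\geq P^{k-(2k-2)x-k\epsilon}$.
\end{prop}

\begin{proof}
Put $b=k-1\geq2$ and $n'=\lfloor(1-x-\epsilon)n\rfloor\geq1$. Write $\gamma'=c_0\prod_{i=1}^b(X-\rho_i)$ over an algebraic closure of $\F(t)$. For each prime $\pi$ of $R$, extend the valuation $v_\pi$ to this closure. For monic $f\in R$, let $C(f)$ be the set of $m\in R$ such that
\[
\max_iv_\pi(m-\rho_i)>v_\pi(f)-1\quad\text{for every }\pi\mid f.
\]
Two elements that use the same $i$ at $\pi$ are congruent modulo $\pi^{v_\pi(f)}$. Hence $C(f)$ meets at most $b^{\deg f}$ residue classes modulo $f$. For monic $g$, define a monic $g^*$ by $v_\pi(g^*)=\lceil v_\pi(g/c_0)/b\rceil_+$. Then
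\begin{equation}\label{eqn:star}
g^*\mid g,\qquad\deg g\leq b\deg g^*+O(1),\qquad g\mid\gamma'(m)\ \Longrightarrow\ m\in C(g^*).
\end{equation}

Consider walks $(m_1,\dots,m_k)$ from a fixed vertex that end in $F$ and satisfy the following conditions.
\begin{itemize}
\item[(a)] For each $i$, no nonzero $h\in R_n$ has $h\gamma'(m_i)\in\sum_{l<i}\gamma'(m_l)R_{n'}$.
\item[(b)] $m_2\notin C(f)$ for every monic $f\mid\gamma'(m_1)$ with $\deg f>n-n'$.
\end{itemize}
The space in (a) has dimension at most $bn'$. By Proposition \ref{prop:trans}, condition (a) excludes at most $P^{1-x}/8$ values at each step. It also ensures that $\gamma'(m_1)\neq0$. Condition (b) excludes at most $(2b)^{\deg\gamma'(m_1)}Q^{n'}\leq P^{1-x}/8$ values of $m_2$. So there are at least $(P^{1-x}/4)^k$ such walks.

For one of these walks, let $g$ be the monic greatest common divisor of the $\gamma'(m_i)$. Put $f=g^*$ and $\ell=\deg f$, and let $L\leq n$ be least with all $m_i\in R_L$. By \eqref{eqn:star}, every $m_i$ lies in $C(f)$. By (b), $\ell\leq n-n'$.

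The polynomials $\gamma'(m_i)/g$ have no common factor, and by \eqref{eqn:star} their largest degree $M$ is at least $b(L-\ell)-O(1)$. They define a surjection $\OO^k\to\OO(M)$ of vector bundles on $\mathbb P^1$. Every vector bundle on $\mathbb P^1$ is a sum of line bundles \cite{HM}, so the kernel is $\bigoplus_{j=1}^b\OO(-e_j)$ with $\sum e_j=M$. Taking sections, we find that for every $r\geq0$,
\begin{equation}\label{eqn:syz}
\dim\Big\{h\in R_r^k:\sum_ih_i\gamma'(m_i)=0\Big\}=\sum_{j=1}^b(r-e_j)_+.
\end{equation}
By (a) this is zero for $r=n'$, so every $e_j\geq n'$. The largest $e_j$ is at least $L-\ell-O(1)$. For $r=(L-\ell)_+$, the dimension \eqref{eqn:syz} is therefore at most $(b-1)(n-n'-\ell)+O(1)$.

Now fix the endpoint, $L$, $f$, and the residues of the $m_i$ modulo $f$. Each $m_i$ then varies in a translate of $fR_r$, with $r=(L-\ell)_+$. On the product of these translates, the kernel of the differential of the endpoint map has dimension \eqref{eqn:syz}. By Lemma \ref{lem:bez}, the number of our walks with these data is $\ll k^{kn}Q^{(b-1)(n-n'-\ell)}$.

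There are $O(n^2)$ choices for $(L,\ell)$, then $Q^\ell$ choices for $f$, and at most $b^{kn}$ choices for the residues. Since $b-1\geq1$, each endpoint is reached by
\[
\ll n^2k^{2kn}Q^{(b-1)(n-n')}\ll P^{(k-2)x+(k-1)\epsilon}
\]
of our walks. Dividing $(P^{1-x}/4)^k$ by this bound proves the proposition.
\end{proof}

\subsection{The choice of plan}

\begin{lemma}\label{lem:num}
Let $0\leq y<x$ and $\tau=1-x-y>0$. For every $a\geq1$ there is an alternating word ending in $y$, of length less than $2a$, whose $a$-gain is at least $a\tau+x$. If $a\geq3$, the inequality is strict.
\end{lemma}

\begin{proof}
For $a=1$ the word $(y)$ has gain $1-y=\tau+x$. For $a=2$ the word $(x,y)$ has $w_2=2-y$ and gain $2\tau+x$. Let $a\geq3$ and $b=a-1$.

Suppose that $y\leq x/a$. Take the word $(y,x,\dots,y)$ of length $r=2a-3$. Then $w_2=\min\{2,1+b(1-x)\}$, and $a-2$ letters $y$ remain. Thus $w_r\geq\min\{a-by,\ a-1+b(1-x)\}$. The gain exceeds $a\tau+x$ by
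\[
w_r-a+x+y\geq\min\{x-(a-2)y,\ b(1-x)-\tau\}>0,
\]
where we used $1-x\geq\tau$.

Suppose that $y>x/a$. Take the word of length $a$ ending in $y$. We claim that
\[
w_a\geq a-b\max\{y,x/2\}.
\]
If some letter $y$ increases $w$ by less than $1$, then $w_a\geq a-by$. If every letter increases it by $1$, then $w_a=a$. In the remaining case, let $i$ be the first position at which the increase is less than $1$. The letter there is $x$, and
\[
w_i=\max\{i-1,\ a-bx\}\geq\tfrac12(i-1+a-bx).
\]
It is followed by $\frac12(a-i+1)$ letters $y$, each of which adds $1$. So $w_a\geq a-bx/2$, proving the claim. The letters sum to at most $\frac a2(x+y)$, so the gain exceeds $a\tau+x$ by at least
\[
\frac a2(x+y)-x-b\max\Big\{y,\frac x2\Big\}=\frac12\min\{(a-2)(x-y),\ ay-x\}>0.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem \ref{thm:inc}. Let $G(x,y)$ be the largest gain of a plan. If $d=1$, include $k-(2k-2)x$ in this maximum. The function $G$ is continuous and depends only on $a_1,\dots,a_d$. We claim that on the region \eqref{eqn:region},
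\begin{equation}\label{eqn:strict}
G(x,y)>D\tau+x.
\end{equation}

If $y<x$, concatenate the words given by Lemma \ref{lem:num} for $a_1,\dots,a_d$. Whenever a block other than the first begins with $y$, put an $x$ at its front. Since \eqref{eqn:rec} is monotone in $w_{i-1}$, this lowers the gain of the block by at most $x$. As $a_d\geq3$, the resulting plan has gain greater than $D\tau+dx-(d-1)x$.

If $y=x$, then $x>0$. A block of length $a_j$ has gain $a_j-(2a_j-1)x=a_j\tau+x$. These blocks form a plan of gain $D\tau+dx$, which suffices when $d\geq2$. When $d=1$, we use $k-(2k-2)x=D\tau+2x$. This proves \eqref{eqn:strict}.

By compactness, $G\geq D\tau+x+2c$ on \eqref{eqn:region} for some $c=c(k)\in(0,\frac1{16}]$. Apply Propositions \ref{prop:walk} and \ref{prop:one} with $\epsilon=c/D$. They give
\[
I=P^{1-x}|F|\geq P^{1+D\tau+c},
\]
which implies \eqref{eqn:goal} since $\tau>0$. Every lower bound imposed on $\kappa$ depends only on $k$. \qed

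\section{Appendix}

\subsection{Necessity of the conditions}\label{sec:nec}
The usual examples \cite{SW,DHV} apply. For a suitable constant $C$, the group $E=\prod_jR_{a_jn+C}$ contains $\gamma(R_n)$ and has order $\asymp P^D$. On $E$ we have $T_n1_E=P$ and $\J1_E\gg P^{1-\lambda}$. This gives the first term in Theorem \ref{thm:avg} and the necessity of (i).

If $f=1_{\{0\}}$, then $\|T_nf\|_{l^q}\geq P^{1/q}$. For finite $q$ we also have $\|\J f\|_{l^q}^q\geq\sum_{m\neq0}|m|^{-\lambda q}$, which diverges unless $\frac1q<\lambda$. The same test applied to the adjoints gives the term $P^{1-1/p}$ and the condition $\frac1p>1-\lambda$.

\subsection{Weyl's inequality}
The rest of the Appendix follows the standard circle method over $\F[t]$; see \cite{Ku}. We give the details because $\sigma$ must not depend on $\F$.

Let $K_\infty=\F((1/t))$ and $\T=K_\infty/R$. Write $\res\xi$ for the coefficient of $t^{-1}$ in $\xi$, and $\|\xi\|$ for the distance from $\xi$ to $R$. Let $e(\xi)=\psi(\res\xi)$, where $\psi$ is a nontrivial character of $\F$. The mean of $e(\xi m)$ over $m\in R_n$ is $1$ if $\|\xi\|<P^{-1}$ and $0$ otherwise. With a suitable sign convention,
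\[
S(\theta)=P^{-1}\sum_{m\in R_n}e(\theta\cdot\gamma(m)),\qquad\theta\in\T^d.
\]

\begin{lemma}\label{lem:weyl}
For $k\geq1$ and $\epsilon>0$ there is $\sigma=\sigma(k,\epsilon)>0$ such that the following holds when $\kappa$ and $n$ are large in terms of $k$ and $\epsilon$. If the mean of $e(\vartheta_1m+\dots+\vartheta_km^k)$ over $R_n$ has modulus at least $P^{-\sigma}$, then there is a nonzero $g\in R$ with $|g|\leq P^\epsilon$ and $\|g\vartheta_j\|\leq P^{\epsilon-j}$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being clear. Let $\ell$ be the rank of the bilinear form $\res(\vartheta_kuv)$ on $R_{(k-1)n}\times R_n$. Its left kernel is $\{u:\|\vartheta_ku\|<P^{-1}\}$ and has $P^{k-1}Q^{-\ell}$ elements. By Weyl differencing, a product $h_1\cdots h_{k-1}$ of random elements of $R_n$ lies in this kernel with probability at least $P^{-2^{k-1}\sigma}$. A nonzero $u$ has at most $Q^kk^{kn}$ such factorizations. Hence
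\[
P^{-2^{k-1}\sigma}\leq kP^{-1}+Q^kk^{kn}Q^{-\ell}.
\]
If $\sigma$ is small and $Q$ and $n$ are then taken large, this gives $\ell\leq2^k\sigma n$.

The right kernel contains a nonzero $g_1$ of degree at most $\ell$. Write $\|g_1\vartheta_k\|=Q^{-M}$, so that $(k-1)n<M\leq\infty$. For $v\in R_{n-\ell}$, the product $g_1v$ lies in the right kernel only if $\deg v<M-(k-1)n$. That kernel has codimension $\ell$, so $M\geq kn-2\ell$.

It follows that $e(\vartheta_km^k)$ is constant on the cosets of $g_1R_{n-3\ell}$ in $R_n$. On some coset $m_0+g_1R_{n-3\ell}$ the mean still has modulus at least $P^{-\sigma}$. Write $\sum_{j<k}\vartheta_j(m_0+g_1v)^j=\sum_{i<k}\vartheta_i'v^i$. For small $\sigma$, the inductive hypothesis gives a nonzero $g_2$ with $|g_2|\leq P^{\epsilon/2}$ and $\|g_2\vartheta_i'\|\leq Q^{3k\ell}P^{\epsilon/2-i}$ for $1\leq i<k$. Since
\[
g_1^k\vartheta_j=\sum_{i=j}^{k-1}\binom ij(-m_0)^{i-j}g_1^{k-i}\vartheta_i'\qquad(1\leq j<k),
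\]
the polynomial $g=g_1^kg_2$ satisfies $\|g\vartheta_j\|\leq Q^{4k\ell}P^{\epsilon/2-j}$ for $j<k$. The bound on $M$ gives the same for $j=k$. It remains to choose $\sigma$ so that $4k2^k\sigma\leq\epsilon/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mult}}\label{sec:mult}
We first estimate the local factors, by Hua's method for complete sums. Let $K$ be a completion of $\F(t)$, with ring of integers $\OO$, uniformizer $\varpi$, and residue field of order $N\geq Q$. Let $\chi$ be a character of $K$ that is trivial on $\OO$ but not on $\varpi^{-1}\OO$. We take polynomials in $K[X]$ modulo constants, and put
\[
\Sigma(f)=\Big|\int_\OO\chi(f(X))\,dX\Big|,
\]
where $\OO$ has measure one. This depends only on the class of $f$ modulo $\OO[X]$.

\begin{lemma}\label{lem:local}
Let $U\subset K[X]$ be spanned over $K$ by $d$ polynomials of degrees $a_1,\dots,a_d$. Put $\Lambda=U\cap\OO[X]$. If $\kappa$ is large in terms of $k$, then
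\[
\sum_{f\in U/\Lambda}\Sigma(f)^{s_0}\leq1+N^{-9/8}.
\]
\end{lemma}

\begin{proof}
The \emph{level} of $f$ is the least $l\geq0$ with $\varpi^lf\in\Lambda$. There are $N^{dL}$ classes of level at most $L$. Let $M_L$ be the supremum over all $U$ of the sum restricted to these classes; it is finite.

Level $0$ contributes $1$. At level $1$, Weil's bound \cite[Theorem 5.38]{LN} gives $\Sigma(f)\leq kN^{-1/2}$. Since $D\geq d+2$, this level contributes at most $k^{s_0}N^{d-s_0/2}\leq k^{s_0}N^{-5/4}$.

Let $f$ have level $l\geq2$. The reduction of $\varpi^lf'$ is nonzero, so it has fewer than $k$ roots in the residue field. The substitutions $X\mapsto X+\varpi^{l-1}Y$, $Y\in\OO$, show that the other residue classes contribute nothing to the integral. Writing $f_\xi(X)=f(\xi+\varpi X)$, with $\xi$ in a fixed set of representatives, we get
\[
\Sigma(f)^{s_0}\leq k^{s_0}N^{-s_0}\sum_{\text{roots }\xi}\Sigma(f_\xi)^{s_0}.
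\]

The map $f\mapsto f_\xi$ sends $U$ to a space $U_\xi$ with the same degrees, and it does not raise the level. We claim that the induced map $U/\Lambda\to U_\xi/(U_\xi\cap\OO[X])$ has a kernel of order at most $N^D$. After a translation we may assume $\xi=0$. The coefficient matrix of a basis of $\Lambda$ has a $d\times d$ minor that is a unit, say in the columns of $X^{b_1},\dots,X^{b_d}$ with $b_1<\dots<b_d$. As this minor is nonzero, $b_j\leq a_j$ for each $j$. After the substitution $X\mapsto\varpi X$ it has valuation $\sum b_j\leq D$. Hence the image of $\Lambda$ has index at most $N^D$ in $U_\xi\cap\OO[X]$, which is the claim.

If $d=1$, the roots $\xi$ do not depend on $f$, and $D\geq3$. If $d\geq2$, there are at most $N$ values of $\xi$, and $D\geq4$. In both cases the levels from $2$ to $L$ contribute at most $k^{s_0+1}N^{-3/2}M_L$. Therefore
\[
M_L\leq1+k^{s_0}N^{-5/4}+k^{s_0+1}N^{-3/2}M_L.
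\]
For large $N$ this gives $M_L\leq1+N^{-9/8}$, uniformly in $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
We may assume that $n$ is large. Take $\sigma<\frac12$ from Lemma \ref{lem:weyl} with $\epsilon=\frac15$. The coefficients of $X^{a_1},\dots,X^{a_d}$ in $\theta\cdot\gamma(X)$ are obtained from $\theta$ by a triangular matrix over $R$, with determinant $c_1\neq0$. Solving this system from the top degree down, we find that every $\theta\in\mathfrak M$ has the form $\rho+\zeta$. Here $\rho\in(\F(t)/R)^d$ has a common denominator of size at most $P^{1/4}$, and $|\zeta_j|\leq P^{1/4-a_j}$.

On the ball $|X|<P$ in $K_\infty$, the function $e(\zeta\cdot\gamma(X))$ is constant on balls of radius $P^{1/2}$. The elements of $R$ in such a ball are equidistributed modulo the denominator of $\rho$. Hence $S(\theta)=\mathfrak S(\rho)V(\zeta)$, where $\mathfrak S(\rho)$ is the mean of $e(\rho\cdot\gamma(m))$ over a period and $V(\zeta)$ is the mean of $e(\zeta\cdot\gamma(X))$ over $|X|<P$. Thus
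\[
\int_{\mathfrak M}|S|^{s_0}\leq\sum_{\rho\in(\F(t)/R)^d}|\mathfrak S(\rho)|^{s_0}\int_{K_\infty^d}|V(\zeta)|^{s_0}\,d\zeta.
\]

By the Chinese remainder theorem, the sum is a product over the monic primes $\pi$ of $R$. The factor at $\pi$ is a sum over $(K/\OO)^d$, where $K$ is the completion at $\pi$. Let $U$ be the $K$-span of the $\gamma_j$. The map $\rho\mapsto\rho\cdot\gamma$ from $(K/\OO)^d$ to $U/\Lambda$ has finite kernel, and it is injective if $\pi\nmid c_1$. By Lemma \ref{lem:local}, the product is $\ll\prod_\pi(1+|\pi|^{-9/8})<\infty$.

For the integral, take $K=K_\infty$ and $\chi(\xi)=e(t^{-2}\xi)$. Then $|V(\zeta)|=\Sigma(f^\zeta)$ with $f^\zeta(X)=t^2\zeta\cdot\gamma(t^{n-1}X)$. By the same triangular structure, the group of $\zeta$ with $f^\zeta\in\OO[X]$ has measure $O(P^{-D})$. Summing over its cosets with Lemma \ref{lem:local} shows that the integral is $O(P^{-D})$.
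\end{proof}

\end{document}
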